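\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PD}{PD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classical cylindrical contact homology has arbitrary torsion}
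\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,\xi)$ be a closed contact three-manifold with a nondegenerate
hypertight contact form, and suppose that $\xi$ is not an extremal structure
on a surface bundle. We prove that every finite abelian group is a direct
summand of the integral cylindrical contact homology of some hypertight form
for $\xi$. We deduce that the theory is invariant over a ring $R$, with the
usual control on action, if and only if $R$ is a $\bQ$-algebra. An
action-filtered version of this criterion holds on every closed hypertight
three-manifold. For convex hypersurfaces in $\bR^4$, invariance also fails
over every ring that is not a $\bQ$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(Y,\xi)$ be a closed connected contact three-manifold. A contact form
$\lambda$ is \emph{hypertight} if it has no contractible Reeb orbit, and $\xi$
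is hypertight if it admits such a form. For nondegenerate hypertight $\lambda$,
cylindrical contact homology was proposed in \cite{EGH} and constructed in
\cite{HN16,BH}. It is generated by the good Reeb orbits, and its differential
counts rigid holomorphic cylinders in $\bR\times Y$. With rational coefficients
it depends only on $\xi$ \cite{BH,HN22}.

A cylinder may be weighted by the multiplicity of its positive end or by that
of its negative end. Both counts are integers. For a commutative ring $R$ we
therefore have two theories $CH^\pm_{a,j}(\lambda;R)$, indexed by a free
homotopy class $a$ and a degree $j\in\bZ$. We ask for which $R$ they are
invariant.

\subsection{Context}
Hutchings and Nelson expected invariance to fail over $\bZ$
\cite[\S1.4]{HN16}, \cite[\S1.2]{HN22}. Chanda \cite{Chanda} recently
confirmed this with an example. He found two hypertight forms on the Brieskorn
manifold $\Sigma(2,4,5)$ whose homologies in the class of the regular fiber
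differ by $5$-torsion. The torsion comes from the exceptional fibers, through
the orbifold Morse complex \cite{ChoHong} of the base. To our knowledge this is
the only earlier example. It does not decide whether the failure is special to
Seifert manifolds, whether inverting finitely many primes repairs it, or
whether it survives when free homotopy classes are forgotten.

\subsection{Main Results}
A \emph{null-homologous Reeb link} is a nonempty finite set of simple Reeb
orbits $\gamma_i$ such that $\sum b_i[\gamma_i]=0$ in $H_1(Y)$ for some
integers $b_i>0$. If $b_1(Y)=0$, as for $\Sigma(2,4,5)$, each simple orbit
forms such a link. By Gray stability, we regard contact forms $C^1$ close to
$\lambda$ as forms for $\xi$. All statements below hold for both signs and for
all generic almost complex structures.

\begin{intthm}\label{thm:A}
Let $\lambda$ be nondegenerate and hypertight, and let $\gamma$ be a component
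of a null-homologous Reeb link. Fix $k\ge2$ and a $C^1$ neighborhood $\cU$ of
$\lambda$, and put $a=[\gamma^k]$. There are numbers $L,w_0$ with the following
property. For each integer $w\le w_0$ prime to $k$ and each finite abelian
group $G$ with $kG=0$, there is a nondegenerate hypertight $\lambda'\in\cU$
such that, for every $R$,
\[
G\otimes R\quad\text{is a direct summand of}\quad
CH^\pm_{a,\,2w\pm1}(\lambda';R),
\]
represented by cycles of action less than $L$. If the degrees of the orbits of
$\lambda$ in the class $a$ are bounded below, the summand is the whole module.
\end{intthm}

If $\lambda$ is Anosov, for instance the geodesic flow of a hyperbolic surface,
and $G\ne0$, then the total integral homologies of $\lambda$ and $\lambda'$
differ even as ungraded abelian groups. In that case $C^1$ cannot be replaced
by $C^2$ (Corollary \ref{cor:anosov}).

We say that $CH^\pm$ is \emph{invariant over $R$} on $(Y,\xi)$ if there is a
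constant $M$ with the following property. For all nondegenerate hypertight
forms $\lambda$ and $\lambda'=e^g\lambda$ with $|g|\le1$, some isomorphism
$CH^\pm(\lambda';R)\to CH^\pm(\lambda;R)$ preserves $a$ and $j$ and, for every
$L$, takes classes represented below action $L$ to classes represented below
action $ML$. Isomorphisms defined by counting curves in cobordisms have this
property. We do not require functoriality.

Call $(Y,\xi)$ an \emph{extremal bundle} if $Y$ fibers over $S^1$ with a fiber
$F$ of genus at least two and $\langle c_1(\xi),[F]\rangle=\pm\chi(F)$. Call
$\lambda$ \emph{stably hypertight} if all $C^1$ close forms are hypertight.

\begin{intthm}\label{thm:B}
Let $(Y,\xi)$ have a nondegenerate hypertight form $\lambda$. If $(Y,\xi)$ is
an extremal bundle, assume also that $\lambda$ has a null-homologous Reeb link
or is stably hypertight. Then $CH^\pm$ is invariant over $R$ on $(Y,\xi)$ if
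and only if $R$ is a $\bQ$-algebra.

If $R$ is not a $\bQ$-algebra and each $CH^\pm_{a,j}(\lambda;R)$ is finitely
generated, then some $CH^\pm_{a,j}(\,\cdot\,;R)$ depends on the hypertight form
even as an abstract $R$-module.
\end{intthm}

A form violating the hypothesis of Theorem \ref{thm:B} would be a
counterexample to the strong Weinstein conjecture of \cite{ACH}. For the
homology $CH^{\pm,<L}$ generated by orbits of action less than $L$, no such
hypothesis is needed, and we get an exact criterion in each class.

\begin{intthm}\label{thm:C}
Let $\xi$ be any hypertight contact structure and $\lambda$ a nondegenerate
form for it. Suppose that $\lambda$ has no orbit of action $L$ and no
contractible orbit of smaller action. For a class $a$ and a ring $R$, the
following are equivalent.
\begin{enumerate}[(i)]
\item The graded modules $CH^{\pm,<L}_a(\lambda';R)$ and
$CH^{\pm,<L}_a(\lambda;R)$ are isomorphic for all nondegenerate $\lambda'$
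sufficiently $C^1$ close to $\lambda$.
\item The multiplicity of every orbit of $\lambda$ in the class $a$ with action
less than $L$ is a unit in $R$.
\end{enumerate}
\end{intthm}

The classical complex is also defined for dynamically convex forms
\cite{HN16}, and this was the setting of the original expectation.

\begin{intthm}\label{thm:D}
If $R$ is not a $\bQ$-algebra, there are nondegenerate strictly convex
hypersurfaces in $\bR^4$, arbitrarily $C^\infty$ close to the round sphere,
whose graded module $CH^\pm_*(\,\cdot\,;R)$ is not isomorphic to that of an
irrational ellipsoid.
\end{intthm}

\subsection{Sources of the ideas}
As in \cite{Chanda}, the torsion comes from cylinders joining orbits of
different multiplicities. We compute it through the comparison with
$S^1$-equivariant contact homology in \cite{HN22}. Lemma \ref{lem:island}
adapts to Reeb flows the blow-up of a periodic point of an area-preserving map
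\cite{Prz,BT}; see \cite{Zung} for related blow-ups of flows. Lemma
\ref{lem:barrier} rests on the winding estimates of \cite{HWZ}. Proposition
\ref{prop:link} refines the usual derivation of the Weinstein conjecture from
embedded contact homology.

\section{Background on cylindrical contact homology}

Except in \S\ref{subsec:sphere}, the contact structure $\xi$ is hypertight.

\subsection{The grading}
By \cite{Hofer}, $\xi$ is tight and $\pi_2(Y)=0$, so $Y$ is irreducible. A
hypertight form has a closed orbit \cite{Taubes07}, which has infinite order in
$\pi_1(Y)$. Hence $Y$ is aspherical and $\pi_1(Y)$ is torsion-free. In the
group of an orientable three-manifold, distinct positive powers of an element
of infinite order are not conjugate \cite{Shalen}. So for a noncontractible
loop $\gamma$,
\begin{equation}\label{eq:powers}
[\gamma^l]=[\gamma^m]\text{ with }l,m>0\quad\Longrightarrow\quad l=m.
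\end{equation}

Classes represented by singular tori have Thurston norm zero \cite{Gabai}, so
$c_1(\xi)$ vanishes on them by Eliashberg's inequality \cite{El}. A
trivialization of $\xi$ along one loop in a class $a$ therefore determines, up
to homotopy, a trivialization along every loop in $a$, compatibly with all
homotopies. For $a=[\gamma^k]$ we start from the $k$-fold iterate of a
trivialization along $\gamma$. The degree of a nondegenerate orbit $\alpha$ is
its Conley--Zehnder index
\begin{equation}\label{eq:cz}
|\alpha|=\lfloor\vartheta\rfloor+\lceil\vartheta\rceil .
\end{equation}
Here $\vartheta\in\bR$ is the rotation number of the linearized flow along
$\alpha$. It is defined for degenerate orbits too, and depends continuously on
the linearized flow. The \emph{bad} orbits are the even covers of negative
hyperbolic orbits. They have even degree and even multiplicity.

\subsection{The two complexes}
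Let $\lambda$ be nondegenerate and hypertight. We call a $\lambda$-compatible
$J$ \emph{generic} if it is admissible in the sense of \cite{HN22}, and we omit
it from the notation. Write $d(\cdot)$ for covering multiplicity. For good
orbits $\alpha,\beta$ put
\[
\kappa\alpha=d(\alpha)\alpha,\qquad
\langle\delta\alpha,\beta\rangle=\sum_u\frac{\epsilon(u)}{d(u)},
\]
where $u$ runs over the index one $J$-holomorphic cylinders from $\alpha$ to
$\beta$ modulo translation, and $\epsilon(u)=\pm1$. Since $d(u)$ divides
$d(\alpha)$ and $d(\beta)$,
\begin{equation}\label{eq:integral}
\langle\delta\alpha,\beta\rangle\in\bZ
\quad\text{if $\alpha$ or $\beta$ is simple.}
\end{equation}
The operators $\partial^+=\delta\kappa$ and $\partial^-=\kappa\delta$ are
differentials on the free abelian group on the good orbits \cite{HN16}. We call
the resulting complexes $C^\pm$, and set
$CH^\pm(\lambda;R)=H(C^\pm\otimes R)$. Coefficients are in $\bZ$ when omitted.

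\subsection{The equivariant complex}
We recall from \cite[\S\S1.4--1.6]{HN22} the complex $E=E(\lambda)$ that
computes $S^1$-equivariant contact homology. Each orbit $\alpha$, good or bad,
contributes generators $\check\alpha U^i$ and $\hat\alpha U^i$ for $i\ge0$, of
degrees $|\alpha|+2i$ and $|\alpha|+2i+1$. For generic $J$ the differential is
$\partial_0\otimes1+\partial_1\otimes U^{-1}$, where $U^{-1}$ kills $U^0$, and
it has the following properties.
\begin{enumerate}[(E1)]
\item $\partial_1\check\alpha=d(\alpha)\hat\alpha$ for good $\alpha$, and
$\partial_1$ kills the other generators.
\item For good $\alpha,\beta$ we have
$\langle\partial_0\check\alpha,\check\beta\rangle
=\langle\partial^+\alpha,\beta\rangle$ and
$\langle\partial_0\hat\alpha,\hat\beta\rangle
=-\langle\partial^-\alpha,\beta\rangle$. For bad $\alpha$ we have
$\langle\partial_0\check\alpha,\check\beta\rangle=0$.
\item $\langle\partial_0\hat\alpha,\check\beta\rangle$ equals $-2$ if
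$\alpha=\beta$ is bad, and is zero otherwise. All other terms of $\partial_0$
strictly decrease action.
\item If $\lambda'=e^g\lambda$ with $|g|<c$, cobordisms give quasi-isomorphisms
in both directions between $E(\lambda)$ and $E(\lambda')$. They preserve class
and degree and multiply action by at most $e^c$. On filtered homology their
compositions are the maps induced by inclusion.
\end{enumerate}
The filtered complexes, and the maps between them, only require the absence of
contractible orbits up to the action levels involved.

Let $K\subset E$ be spanned by all generators except the $\check\alpha U^0$
with $\alpha$ good. By (E1)--(E3) we have an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow K\longrightarrow E\longrightarrow C^+\longrightarrow0
\end{equation}
in each class and below each action level. The next lemma is the comparison
argument of \cite{HN22}, with the denominators recorded.

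\begin{lemma}\label{lem:compare}
Let $L\le\infty$. If the multiplicities of all orbits in the class $a$ with
action less than $L$ are units in $R$, then
$H(E^{<L}_a\otimes R)\cong CH^{\pm,<L}_a(\lambda;R)$, compatibly with the
action filtration.
\end{lemma}

\begin{proof}
Filter $K^{<L}_a$ by action. The associated graded complex is a sum of two-term
complexes: $\check\alpha U^{i+1}\mapsto d(\alpha)\hat\alpha U^i$ for good
$\alpha$, and $\hat\alpha U^i\mapsto-2\check\alpha U^i$ for bad $\alpha$. These
are acyclic over $R$, because bad orbits have even multiplicity. Now use
\eqref{eq:ses} and the isomorphism $\kappa:C^+\otimes R\to C^-\otimes R$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\lambda$ be nondegenerate, with no orbit of action $L$ and no contractible
orbit of smaller action. Then every sufficiently $C^1$ close nondegenerate
$\lambda'$ has the same properties, and
$H(E^{<L}_a(\lambda')\otimes R)\cong H(E^{<L}_a(\lambda)\otimes R)$ as graded
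modules.
\end{lemma}

\begin{proof}
The Reeb fields are $C^0$ close. By Arzel\`a--Ascoli there is $c>0$ such that
no form near $\lambda$ has an orbit with action in $[e^{-3c}L,e^{3c}L]$ or a
contractible orbit of smaller action. Gray's isotopy along the linear path of
forms pulls $\lambda'$ back to $e^g\lambda$, where $|g|$ is at most a constant
times $\|\lambda'-\lambda\|_{C^0}$. So we may assume $|g|<c$. Then (E4) gives
\[
H(E_a^{<e^{-2c}L}(\lambda))\to H(E_a^{<e^{-c}L}(\lambda'))\to
H(E_a^{<L}(\lambda))\to H(E_a^{<e^{c}L}(\lambda')).
\]
Both twofold compositions are isomorphisms, so the middle map is one. The
statement over $R$ follows from universal coefficients.
\end{proof}

\section{Islands and computations}

We change the form only near finitely many orbits, in three steps.
\begin{itemize}
\item Replace a simple orbit by an invariant solid torus, without creating
contractible orbits.
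\item Change the flow in this solid torus so that it has orbits of very low
degree and prescribed multiplicities. The sequence \eqref{eq:ses} then
determines the filtered homology in low degrees.
\item Show that no rigid cylinder reaches these orbits from outside, so that
the filtered computation survives in the full homology.
\end{itemize}

\subsection{Creating an island}
On $\bR/\bZ\times\bR^2$ we use coordinates $(t,z)$. We write $\rho=|z|^2/2$ and
let $\phi$ be the angle. For a function $H(t,z)$ and $T>0$, consider
\begin{equation}\label{eq:model}
(T-H)\,dt+\rho\,d\phi .
\end{equation}
Where this is a positive contact form, its Reeb field is a positive multiple of
$\partial_t+X_H$, where
$X_H=(\partial_\rho H)\partial_\phi-(\partial_\phi H)\partial_\rho$. So its
closed orbits are the periodic orbits of $H$, and each is homotopic to a
positive multiple of the core $\{z=0\}$.

\begin{definition}
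An \emph{island} is an embedded solid torus $V=\{\rho\le\rho_0\}$ near which
the contact form is \eqref{eq:model} with $H=2\pi\theta\rho$ and $\theta$
irrational.
\end{definition}

We use the standard relative form of generic nondegeneracy (cf.\ \cite{Rob}).
If all closed orbits in a closed invariant set $N$ are nondegenerate, then a
$C^\infty$ small perturbation vanishing to infinite order on $N$ makes all
closed orbits nondegenerate. This holds both for contact forms and for
Hamiltonians. The usual Baire argument applies in the space of functions flat
along $N$, since an orbit outside $N$ can be treated in a flow box disjoint
from $N$.

\begin{lemma}\label{lem:island}
Let $\gamma$ be a simple orbit of a nondegenerate form $\lambda$.
\begin{enumerate}[(a)]
\item There is a nondegenerate $\lambda_1$, arbitrarily $C^1$ close to
$\lambda$, that has an island with core $\gamma$.
\item Suppose that $\lambda$ is hypertight and that $\gamma$ belongs to a
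null-homologous Reeb link. Then $\lambda_1$ can be chosen hypertight, and such
that in each class all but finitely many of its orbits have the degree of some
orbit of $\lambda$ in that class.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near $\gamma$ we can write $\lambda=f\,(dt+\rho\,d\phi)$, with $f=T$ and
$df=0$ along $\gamma$. In the coordinates $(t,\sqrt f\,z)$ this is
\eqref{eq:model} with $H=O(|z|^2)$. Replace $H$ by
$H+\zeta(z/s)(2\pi\theta\rho-H)$, where $\zeta$ is a bump function equal to $1$
near $0$. The change is $O(s)$ in $C^1$ and creates an island. Then perturb
outside the island.

(b) Let $\gamma_i$ be the components of the link, with
$\sum b_i[\gamma_i]=0$. We perform the same construction near each $\gamma_i$
and drop the index.

\emph{Step 1: we may assume that $H$ is smooth in $(t,\phi,\rho)$ up to
$\rho=0$.} Let $\nu^{\pm1}$ be the eigenvalues of the linearized return map.
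All iterates of the orbit are nondegenerate, so $\nu$ is not a root of unity.
The return map acts on homogeneous polynomials of odd degree with eigenvalues
that are odd powers of $\nu$, and hence differ from $1$. Birkhoff's procedure
therefore removes all terms of odd degree from the Taylor series of $H$ in $z$.
By Borel's lemma, applied to a generating function, the formal change of
variables is realized by a smooth periodic family of local symplectomorphisms
$z\mapsto z+O(|z|^2)$. In the new coordinates
\[
\lambda=(T-H)\,dt+\rho\,d\phi+dS,\qquad S=O(|z|^3),
\]
and $H=O(|z|^2)$ is the sum of an even function of $z$ and a function flat at
$z=0$. Subtract $d(\zeta(z/s_0)S)$ from $\lambda$ for a small $s_0$. This
change is $C^1$ small and only reparametrizes the flow, so we may assume $S=0$
near the orbit. By Whitney's theorem on even functions, $H$ is smooth in
$(t,\phi,\rho)$ for $\rho\ge0$. Extend it smoothly to negative $\rho$. It
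vanishes at $\rho=0$.

\emph{Step 2: the blow-up.} Since $\sum b_i[\gamma_i]=0$, the complement of the
link carries a closed one-form $\eta$ with period $2\pi b_i$ on the $i$th
meridian. After adding an exact form, $\eta=b\,d\phi+e\,dt$ near each
component, with $e$ constant. Fix a cutoff function $\sigma(\rho)$ that equals
$1$ near $0$ and is supported where these coordinates are valid. For small
$s>0$, the map $F_s:\rho\mapsto\rho+sb\,\sigma(\rho)$ identifies the complement
of the link with the complement of the union $N_s$ of the solid tori
$\{\rho\le sb\}$. Define $\lambda_s=(F_s)_*(\lambda+s\eta)$ on
$Y\setminus N_s$. On $\{sb<\rho\le\rho_1\}$, for a fixed $\rho_1>0$, this reads
\[
\lambda_s=\bigl(T+se-H(t,\phi,\rho-sb)\bigr)dt+\rho\,d\phi .
\]
Extend $\lambda_s$ over $N_s$ as $(T+se-H_s)\,dt+\rho\,d\phi$, where
\[
H_s=\chi\Bigl(\frac{\rho}{sb}\Bigr)H(t,\phi,\rho-sb)
+\Bigl(1-\chi\Bigl(\frac{\rho}{sb}\Bigr)\Bigr)2\pi\theta\rho ,
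\]
and $\chi$ is $0$ on $[0,\frac13]$ and $1$ on $[\frac23,\infty)$.

Away from the link, $\lambda_s\to\lambda$ smoothly as $s\to0$. Where
$\chi\ne0$ we have $|\rho-sb|\le2\rho$. Since $H(t,\phi,0)=0$, it follows that
\[
|\partial_\rho H_s|\le A,\qquad
|H_s|+|\partial_tH_s|+|\partial_\phi H_s|\le A\rho ,
\]
with $A$ independent of $s$. Thus the Cartesian first derivatives of $H_s$ are
$O(|z|)$ uniformly in $s$, and $\lambda_s\to\lambda$ in $C^1$ on all of $Y$. In
particular $\lambda_s$ is contact for small $s$. The solid tori
$\{\rho\le sb/4\}$ are islands.

\emph{Step 3: the closed orbits.} Outside $N_s$ we have
$d\lambda_s=(F_s)_*d\lambda$. So $Y\setminus N_s$ is invariant, and its closed
orbits are the images of the orbits of $\lambda$ disjoint from the link. They
are nondegenerate, and their classes and degrees are unchanged, by continuity
in $s$. Closed orbits in $N_s$ are homotopic to positive multiples of the
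$\gamma_i$, so they are not contractible.

On $\partial N_s$ the flow is $d\phi/dt=\partial_\rho H(t,\phi,0)$, which is
the action of the linearized flow of $\gamma_i$ on rays. If $\gamma_i$ is
elliptic, this flow has no closed orbit. If $\gamma_i$ is hyperbolic, its
closed orbits are the eigenrays. Their multipliers tangent to the torus are
$\nu^{\pm2}$ or $\nu^{\pm4}$, so they are hyperbolic Reeb orbits.

Finally, perturb $H_s$ in $\{sb/4<\rho<sb\}$ to obtain a nondegenerate
$\lambda_1$. The assertions of Step 3 still hold. By \eqref{eq:powers}, the
orbits of a given class in one component of $N_s$ all wind the same number of
times around it. Being nondegenerate, they are finite in number.
\end{proof}

\subsection{A model Hamiltonian}
A $k$-periodic orbit of a one-periodic Hamiltonian has multiplicity $n$ if its
least integer period is $k/n$. Its degree is given by \eqref{eq:cz} in the
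standard trivialization.

\begin{lemma}\label{lem:model}
Let $\theta$ be irrational, let $n_1,\dots,n_r>1$ be divisors of $k$, and let
$w\le k\min(\theta,0)-1$ be an integer prime to $k$. There is a function $H$ on
$\bR/\bZ\times\bR^2$, equal to $2\pi\theta\rho$ outside a compact set, whose
periodic orbits are all nondegenerate and whose $k$-periodic orbits satisfy the
following.
\begin{enumerate}[(i)]
\item All of them have degree at least $2w-1$.
\item Those of degree at most $2w$ are simple, apart from $r$ orbits
$c_1,\dots,c_r$ with $|c_i|=2w-1$ and $d(c_i)=n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_i=k/n_i$, and choose disjoint annuli $A_i$ centered at the origin.
Choose $h(\rho)$ with $h'=2\pi/q_i$ on $A_i$, with $h=2\pi\theta\rho$ for large
$\rho$, and with $h'\ge2\pi\min(\theta,0)$ everywhere. Its flow $\psi^t$
rotates $A_i$ rigidly with period $q_i$. Choose a round disk $D_i\subset A_i$
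such that the disks $\psi^l(D_i)$, $0\le l<q_i$, are disjoint. The points
$(t,\psi^tz)$ with $z\in D_i$ fill an embedded tube that winds $q_i$ times.

Let $f_i$ be a compactly supported function on the interior of $D_i$ that
depends only on the distance $x$ to its center. Its flow $\varphi_i^t$ rotates
the circle of radius $x$ by $v_i(x)$ turns per unit time. We choose $f_i$ so
that
\[
m_i(x)=n_i+k\,v_i(x)
\]
is nondecreasing and $m_i(0)$ is an irrational number in $(w-1,w)$. Define
$H_0(t,\psi^tz)=h(\psi^tz)+f_i(z)$ on the $i$th tube, and $H_0=h$ elsewhere.
The flow of $H_0$ starting in $D_i$ is $\psi^t\varphi_i^t$.

We list the $k$-periodic orbits of $H_0$. Those outside the tubes have rotation
number $kh'/2\pi\ge w+1$. The center of $D_i$ gives a nondegenerate orbit $c_i$
of multiplicity $n_i$ and rotation number $m_i(0)$, so $|c_i|=2w-1$. A point of
$D_i$ at distance $x>0$ from the center is $k$-periodic exactly when $m_i(x)$
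is an integer. Its rotation number is then $m_i(x)\ge w$, as one sees by
following a vector tangent to the circle. If $m_i(x)=w$, the time $q_i$ map
rotates that circle by $w/n_i-1$ turns. This rotation has order $n_i$, because
$w$ is prime to $k$. So these orbits are simple.

Let $H$ be a small compactly supported nondegenerate perturbation of $H_0$.
Each of its $k$-periodic orbits is close to one of $H_0$, and their rotation
numbers differ by less than $\frac12$. Exactly one is close to $c_i$, and it
has the same degree and multiplicity. Those close to an orbit of rotation
number $w$ are simple and have degree at least $2w-1$. All others have degree
at least $2w+1$.
\end{proof}

\subsection{Cylinders entering an island}
There may be infinitely many orbits in a given class. The next lemma controls
all of them at once.

\begin{lemma}\label{lem:barrier}
Let $\lambda'$ be nondegenerate and given by \eqref{eq:model} near a solid
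torus $V=\{\rho\le\rho_0\}$ with noncontractible core $\gamma$. Suppose that
$H=2\pi\theta\rho$ near $\partial V$, with $\theta$ irrational. Let
$\alpha\not\subset V$ and $\beta\subset V$ be orbits in the class $[\gamma^k]$.
If there is an index one holomorphic cylinder from $\alpha$ to $\beta$, then
$|\beta|\ge2\lfloor k\theta\rfloor+1$.
\end{lemma}

\begin{proof}
Let $v:\bR\times S^1\to Y$ be the projection of the cylinder, let $\tau$ be the
coordinate on $S^1$, and let $\Pi$ be the projection to $\ker\lambda'$ along
the Reeb field. We use the following facts from \cite{HWZ}. The section
$\Pi\partial_\tau v$ has finitely many zeros, all positive, and its winding
numbers near the two ends satisfy
\[
W_+\le\lfloor|\alpha|/2\rfloor,\qquad W_-\ge\lceil|\beta|/2\rceil .
\]
The number of zeros is $W_+-W_-$, and $|\alpha|=|\beta|+1$. So there are no
zeros, and $W_\pm=\lceil|\beta|/2\rceil$. Therefore $v^*d\lambda'>0$
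everywhere. Thus $v$ is an immersion transverse to the Reeb field, and so it is
transverse to the invariant torus $\partial V$.

No closed orbit meets $\partial V$, so $v^{-1}(\partial V)$ is a finite union
of circles. Let $\Sigma$ be the component of $v^{-1}(V)$ containing the
negative end. It does not contain the positive end, so one of its boundary
circles $B$ is essential. With the boundary orientation, $B$ is isotopic to
$\{0\}\times S^1$. By \eqref{eq:powers}, and because $\gamma$ has infinite
order, $\beta$ winds $k$ times around $V$ and the inessential boundary circles
of $\Sigma$ wind zero times. Hence $v(B)\subset\partial V$ winds $k$ times in
$t$. Let $m$ be its winding number in $\phi$.

Along $v(B)$, our trivialization is the one given by the coordinate $z$. The
tangent vector $\dot B$ of an embedded essential circle has winding number zero
relative to $\partial_\tau$. So $\Pi\,dv(\dot B)$ has winding number $W_-$. On
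the other hand, $dv(\dot B)$ is tangent to $\partial V$ and transverse to the
Reeb field. So $\Pi\,dv(\dot B)$ is a nowhere zero multiple of
$\Pi\partial_\phi$, which has winding number $m$. Thus
$m=\lceil|\beta|/2\rceil$.

Near $\partial V$ we have $d\lambda'=d\rho\wedge(d\phi-2\pi\theta\,dt)$. The
function $\rho\circ v$ is constant along $B$ and increases as one leaves
$\Sigma$. Positivity of $v^*d\lambda'$ then shows that $d\phi-2\pi\theta\,dt$
is positive on $dv(\dot B)$. Integrating over $B$ gives $m>k\theta$. Hence
$|\beta|\ge2m-1\ge2\lfloor k\theta\rfloor+1$.
\end{proof}

\subsection{Computing the torsion}

\begin{proposition}\label{prop:key}
Let $\lambda_1$ be nondegenerate, with an island $V$ whose core $\gamma$ has
action $T$. Let $k\ge2$, $a=[\gamma^k]$ and $L>kT$. Suppose that $\lambda_1$
has no orbit of action $L$ and no contractible orbit of smaller action. There
is $w_0$ with the following property. For each $w\le w_0$ prime to $k$ and each
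finite abelian $G$ with $kG=0$, there is a nondegenerate $\lambda'$,
arbitrarily $C^1$ close to $\lambda_1$, such that for every $R$:
\begin{enumerate}[(a)]
\item $CH^{\pm,<L}_{a,2w\pm1}(\lambda';R)\cong G\otimes R$.
\item If $\lambda_1$ is hypertight, then so is $\lambda'$, and the map
$CH^{\pm,<L}_{a,j}(\lambda';R)\to CH^\pm_{a,j}(\lambda';R)$ is split injective
for $j\le2w+1$. It is bijective if $\lambda_1$ has no orbit of degree at most
$2w+1$ in the class $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $w_0\le k\min(\theta,0)-1$ so that the finitely many orbits of
$\lambda_1$ in the class $a$ with action less than $L$ have degree at least
$2w_0+2$. One of them is $\gamma^k$. Writing $\mu=2w-1$, we therefore have
\begin{equation}\label{eq:gap}
2\lfloor k\theta\rfloor+1=|\gamma^k|\ge\mu+3 .
\end{equation}

Write $G=\bigoplus\bZ/n_i$ and take $H$ from Lemma \ref{lem:model}. Define
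$\lambda'$ by \eqref{eq:model} on $V$, with Hamiltonian $s^2H(t,z/s)$, and by
$\lambda_1$ elsewhere. The difference $s^2H(t,z/s)-2\pi\theta\rho$ is supported
where $|z|=O(s)$ and is $O(s)$ in $C^1$. So for small $s$ the form $\lambda'$
is contact, nondegenerate and $C^1$ close to $\lambda_1$. It has no
contractible orbit in $V$.

We work in the class $a$. Call an orbit \emph{inner} if it lies in $V$, and
\emph{outer} otherwise. By \eqref{eq:powers}, the inner orbits are the
$k$-periodic orbits of $H$, and their actions are $kT+O(s^2)<L$. The outer
orbits are orbits of $\lambda_1$, and those of action less than $L$ have degree
at least $\mu+3$.

(a) In this part all complexes are taken below action $L$. The complex
$E(\lambda_1)$ is zero in degrees at most $\mu+2$. By Lemma \ref{lem:stable},
$H_j(E(\lambda'))=0$ for $j\le\mu+2$. So \eqref{eq:ses} for $\lambda'$ gives
\begin{equation}\label{eq:shift}
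H_j(C^+)\cong H_{j-1}(K)\qquad\text{for }j\le\mu+2 .
\end{equation}

Let $\alpha$ range over the orbits of degree $\mu$ and $\beta$ over those of
degree $\mu+1$. There are no orbits of smaller degree. The orbits $\beta$ are
simple and $\mu$ is odd, so all orbits of degree at most $\mu+2$ are good.
Hence $K_j=0$ for $j\le\mu$, and
\[
K_{\mu+1}=\langle\hat\alpha\rangle,\qquad
K_{\mu+2}=\langle\check\alpha U\rangle\oplus\langle\hat\beta\rangle .
\]
Identify $K_{\mu+1}$ with the free abelian group $C_\mu$ on the orbits
$\alpha$. By (E1) and (E2), the differential sends $\check\alpha U$ to
$\kappa\alpha$ and $\hat\beta$ to $-\kappa\delta\beta$. By \eqref{eq:integral},
$\delta\beta$ is an integral chain. So the image of the differential is
$\kappa C_\mu$, and
\[
H_{\mu+2}(C^+)\cong H_{\mu+1}(K)=\coker(\kappa:C_\mu\to C_\mu)
=\bigoplus\bZ/n_i=G .
\]

Equation \eqref{eq:shift} also gives $H_j(C^+)=0$ for $j\le\mu+1$. On
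$C_{\mu+1}$ we have $\partial^+=\delta$, so $\delta C_{\mu+1}=C_\mu$. Therefore
\[
H_\mu(C^-)=C_\mu/\kappa\delta C_{\mu+1}=C_\mu/\kappa C_\mu=G .
\]
For both signs the homology vanishes in all lower degrees. Universal
coefficients now give (a).

(b) There is no index one cylinder from an inner orbit to an outer orbit of
degree at most $\mu+2$, because the outer orbit would have action less than
$L$. There is none from an outer orbit to an inner orbit of degree at most
$\mu+2$, by Lemma \ref{lem:barrier} and \eqref{eq:gap}. So in degrees at most
$\mu+3$ the full complex $C^\pm_a$ is the direct sum of an inner and an outer
subcomplex, and the same is true of $C^{\pm,<L}_a$. The two inner subcomplexes
coincide. The outer subcomplex of $C^{\pm,<L}_a$ vanishes in degrees at most
$\mu+2=2w+1$. Under the last hypothesis of (b), so does that of $C^\pm_a$.
\end{proof}

\section{Non-invariance}

\subsection{Prescribed torsion}

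\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\lambda_1$ in the interior of $\cU$ from Lemma \ref{lem:island}(b).
Choose $L$ outside its action spectrum and larger than the action of
$\gamma^k$, and apply Proposition \ref{prop:key}. If the degrees in the class
$a$ are bounded below for $\lambda$, they are bounded below for $\lambda_1$ by
Lemma \ref{lem:island}(b). After decreasing $w_0$, the last assertion of
Proposition \ref{prop:key}(b) applies.
\end{proof}

\begin{remark}\label{rem:stable}
If $\lambda$ is stably hypertight, we can use Lemma \ref{lem:island}(a)
instead. Theorem \ref{thm:A}, without its last sentence, then holds for every
simple orbit $\gamma$.
\end{remark}

\begin{corollary}\label{cor:anosov}
Suppose that the Reeb flow of $\lambda$ is Anosov. Then the total group
$CH^\pm$ is free abelian for all forms $C^2$ close to $\lambda$. On the other
hand, every finite abelian group is isomorphic to some
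$CH^\pm_{a,j}(\lambda')$, with $\lambda'$ nondegenerate, hypertight and
arbitrarily $C^1$ close to $\lambda$.
\end{corollary}

\begin{proof}
The Anosov condition is $C^2$ open on contact forms, and Anosov forms in
dimension three are nondegenerate and hypertight. As is well known, the degree
of an orbit is the number of half-turns of the stable line field along it. This
depends only on the free homotopy class, so the differentials vanish. The
Liouville measure has full support and zero asymptotic cycle, so every homology
class, including zero, contains a closed orbit \cite{Sharp}. Thus Theorem
\ref{thm:A} applies, including its last sentence.
\end{proof}

\subsection{Null-homologous Reeb links}

\begin{proposition}\label{prop:link}
If a nondegenerate hypertight form has no null-homologous Reeb link, then
$(Y,\xi)$ is an extremal bundle.
\end{proposition}

\begin{proof}
The embedded contact homology $ECH(Y,\xi,\Gamma)$ is the homology of a complex
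generated by certain finite sets of simple orbits, with positive
multiplicities and total class $\Gamma\in H_1(Y)$. By
\cite{Taubes10,KLT,CGH} it is isomorphic to
$HF^+(-Y,\fs_\xi+\PD(\Gamma))$ and to the corresponding monopole Floer group.
Call a spin$^c$ structure \emph{basic} if this group is nonzero. The set of
basic structures is finite and closed under conjugation.

By hypothesis, the empty set is the only generator with $\Gamma=0$. So
$HF^+(-Y,\fs_\xi)\cong\bZ$. For torsion spin$^c$ structures the group has
infinite rank \cite[\S35]{KM}, so $c_1(\xi)$ is not torsion. In particular the
conjugate of $\fs_\xi$ is a different basic structure.

Let $P$ be the finite nonempty set of $\Gamma\ne0$ with
$ECH(Y,\xi,\Gamma)\ne0$. Each element of $P$ is a positive combination of
orbits. So the convex hull of $P$ in $H_1(Y;\bR)$ does not contain $0$, and
there is a primitive $h\in H_2(Y)$ with $h\cdot\Gamma>0$ for all $\Gamma\in P$.
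Thus $\fs_\xi$ is the only basic structure minimizing
$\langle c_1(\fs),h\rangle$. The minimum is negative, by conjugation symmetry.
Since $Y$ is irreducible, it equals $-x(h)$, where $x$ is the Thurston norm
\cite[\S41]{KM}.

The infinite cyclic cover dual to $h$ has finite first Betti number. This is
automatic if $b_1(Y)=1$. If $b_1(Y)>1$, the Euler characteristics of $HF^+$ in
nontorsion spin$^c$ structures are, up to sign, the coefficients of the Turaev
torsion \cite{OS}. So the specialization of the Alexander polynomial along $h$
has an extreme coefficient $\pm1$ and is nonzero, which gives the claim. By
\cite[Proposition 6.1]{McM}, $h$ is then represented by a connected
norm-minimizing surface $F$. Its genus $g$ is at least two, as $x(h)>0$.

Ni's theorem \cite[Theorem 1.1]{Ni} says that a connected surface $F$ of genus
$g\ge2$ in a closed irreducible three-manifold is a fiber if the sum of the
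groups $HF^+(\fs)$ with $\langle c_1(\fs),[F]\rangle=2g-2$ is $\bZ$. We have
verified this for $-F$ in $-Y$.
\end{proof}

\subsection{The coefficient ring}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $R$ is a $\bQ$-algebra, Lemma \ref{lem:compare} and (E4) give invariance
with $M=3$. This direction is due to \cite{HN22}.

Otherwise, choose a prime $p$ that is not a unit in $R$. By Proposition
\ref{prop:link} and the hypothesis, Theorem \ref{thm:A} or Remark
\ref{rem:stable} applies to some simple orbit $\gamma$. Take $k=p$, and take
$\cU$ so small that its elements correspond to forms $e^g\lambda$ with
$|g|\le1$. This fixes $L$ and $w_0$.

Given $M$, choose $w\le w_0$ prime to $p$ such that $\lambda$ has no orbit in
the class $a$ with degree $2w\pm1$ and action less than $ML$. For $G=\bZ/p$,
the module $CH^\pm_{a,2w\pm1}(\lambda';R)$ contains a nonzero class represented
below action $L$. The corresponding module for $\lambda$ contains none below
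action $ML$. So no constant $M$ works.

Finally, suppose that $CH^\pm_{a,2w\pm1}(\lambda;R)$ is generated by $N$
elements, and take $G=(\bZ/p)^{N+1}$. Then $CH^\pm_{a,2w\pm1}(\lambda';R)$
surjects onto $(R/pR)^{N+1}$, so it is not generated by $N$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (ii). A limit of $d$-fold covered loops is $d$-fold covered. So for
$\lambda'$ close to $\lambda$, the multiplicity of each orbit in the class $a$
with action less than $L$ divides the multiplicity of such an orbit of
$\lambda$, and is a unit. Lemmas \ref{lem:compare} and \ref{lem:stable} give
(i).

Conversely, suppose that $\gamma$ is simple, that $\gamma^k$ has class $a$ and
action less than $L$, and that $k$ is not a unit. Apply Lemma
\ref{lem:island}(a). By Lemma \ref{lem:stable}, the resulting form satisfies
the hypotheses of Proposition \ref{prop:key}. With $G=\bZ/k$ we get $\lambda'$
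arbitrarily close to $\lambda$ such that
$CH^{\pm,<L}_{a,2w\pm1}(\lambda';R)\cong R/kR\ne0$. For $w$ sufficiently
negative, the corresponding module for $\lambda$ is zero.
\end{proof}

\subsection{Convex hypersurfaces}\label{subsec:sphere}
Convexity forbids orbits of low degree, so here we use an explicit example.
Degrees are Conley--Zehnder indices in a global trivialization.

\begin{proof}[Proof of Theorem \ref{thm:D}]
An irrational ellipsoid has one orbit in each of the degrees $3,5,7,\dots$, so
its differentials vanish. A bounded below complex of free $R$-modules with free
homology is homotopy equivalent to its homology. We may therefore replace $R$
by a residue field of characteristic $p>0$.

Let $k$ be a positive multiple of $p$, and let $\theta$ be an irrational number
slightly smaller than $1-1/k$. Consider the hypersurface on which
$(\pi|z_1|^2,\pi|z_2|^2)$ lies in a strictly convex arc joining the two axes,
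whose outward normal turns from $(1,\theta)$ to $(\theta,1)$. It can be taken
$C^\infty$ close to the round sphere when $k$ is large. We recall its orbits
from \cite[\S2.2]{GH}. The axes give two simple orbits, with
\[
|\gamma_1^m|=|\gamma_2^m|=2m+2\lfloor m\theta\rfloor+1 .
\]
Each pair of positive integers $(m,n)$ with $\theta<n/m<1/\theta$ gives a
circle of orbits of multiplicity $\gcd(m,n)$. A standard small perturbation
replaces this circle by two good orbits $h_{m,n}$ and $e_{m,n}$, of degrees
$2(m+n)$ and $2(m+n)+1$. Make this perturbation up to a large action, and then
make a much smaller generic one. By uniform strict convexity, the degree grows
at least linearly with the action. So the orbits of degree at most $4k$ are as
follows, where $1\le m<k$.
\[
\begin{array}{c|ccccc}
\text{orbits}&\gamma_1^m,\gamma_2^m&h_{m,m}&e_{m,m}&\gamma_1^k,\gamma_2^k
&h_{k,k}\\ \hline
\text{degree}&4m-1&4m&4m+1&4k-3&4k
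\end{array}
\]
\[
\begin{array}{c|cc}
\text{orbits}&h_{k,k-1},\,h_{k-1,k}&e_{k,k-1},\,e_{k-1,k}\\ \hline
\text{degree}&4k-2&4k-1
\end{array}
\]

Let $N_i$ be the number of generators in degree $i$, and let $b_i$ be the
dimension of the homology there. The rank of the differential from degree $j+1$
to degree $j$ is
\[
r_j=\sum_{i\le j}(-1)^{j-i}(N_i-b_i).
\]
The alternating sum of the $N_i$ equals $2k$ both for $j=4k-3$ and for
$j=4k-1$. If the homology were that of an ellipsoid, we would get
\[
r_{4k-3}=2k-(2k-2)=2,\qquad r_{4k-1}=2k-(2k-1)=1 .
\]

The four orbits of degrees $4k-2$ and $4k-1$ are simple, so
\eqref{eq:integral} applies to them. Hence
$\partial^+h_{k,k}=k\,\delta h_{k,k}$ vanishes in characteristic $p$, and
$r_{4k-1}=0$ for $\partial^+$. Likewise, the coefficients of $\gamma_1^k$ and
$\gamma_2^k$ in the image of $\partial^-$ are multiples of $k$. So the image of
$\partial^-$ in degree $4k-3$ lies in the span of $e_{k-1,k-1}$, and
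$r_{4k-3}\le1$ for $\partial^-$. Each sign gives a contradiction.
\end{proof}

\begin{remark}[What remains open]
Two points are not settled here. First, on extremal bundles we cannot remove
the additional hypothesis of Theorem \ref{thm:B}. The link is used only to find
the closed form $\eta$ in Lemma \ref{lem:island}. Without it, inserting an
island might create very long contractible orbits, which Theorem \ref{thm:C}
does not see. Second, our construction adds finitely generated summands. If the
homology of $\lambda$ already contained infinitely many copies of each of them
in the relevant degrees, its abstract isomorphism type might not change. This
is why the general statement of Theorem \ref{thm:B} involves the action
filtration.
\end{remark}

\end{document}
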